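# Bol's inequality and the Schwarz lemma for scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a conformal metric on the unit ball of $\mathbb R^n$ with scalar curvature at most $n(n-1)\kappa$ satisfies the sharp isoperimetric and Faber–Krahn inequalities of the space form of curvature $\kappa$. This extends theorems of Bol and Bandle from surfaces to all dimensions. In positive curvature we deduce a sharp Schwarz–Pick lemma, a comparison principle of Ahlfors type, and the sharp area threshold for the Dirichlet problem for the Yamabe equation. We also prove a spherical Pólya–Szegő monotonicity theorem. Its two-dimensional case answers a question of Kourou and Roth, without assuming convexity or univalence.

## 1. Introduction

### Previous results

For holomorphic $f$ on the unit disk $\mathbb D$, the length of $f(r\mathbb T)$ divided by that of $r\mathbb T$ increases with $r$ (Pólya–Szegő). The same holds for area [5]. Kourou and Roth [16] studied the spherical analogues, where subharmonicity is lost. They proved that the spherical area ratio increases for spherically convex $f$. They asked whether the spherical length ratio also increases, and proved this under an additional central normalization.

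On surfaces, the substitute for subharmonicity is Bol's inequality [4]: a disk of Gauss curvature at most $\kappa$, area $A$ and boundary length $L$ satisfies $L^2\ge 4\pi A-\kappa A^2$. It underlies Bandle's Faber–Krahn inequality [3], the pointwise bounds and uniqueness theorems of Bandle and Suzuki [3, 22], and the sphere covering inequality [13]. For meromorphic functions, the sharp pointwise bound in terms of spherical area goes back to Dufresnoy [10].

In dimension $n\ge3$, Hang, Wang and Yan [14] proved the Euclidean isoperimetric inequality for conformal metrics of nonpositive scalar curvature on the ball. Its sharp stability was proved in [11]. That case reduces to an estimate for the linear Poisson operator, and a nonzero curvature bound allows no such reduction.

Other higher-dimensional analogues assume bounds on the $Q$-curvature [9, 19] or on the sectional curvature [7]. The paper [9] records Gui's question of finding higher-dimensional isoperimetric inequalities under suitable curvature conditions. We show that on the ball an upper bound on scalar curvature, of either sign, suffices.

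### Notation

Let $n\ge2$. Let $B$ be the open unit ball, $B_r=rB$, $\sigma=|S^{n-1}|$ and $a=(n-2)/2$. A *conformal metric* is $g=\varrho^2|dx|^2$ with $\varrho$ smooth and positive. The hyperbolic metric is $g_H=4(1-|x|^2)^{-2}|dx|^2$.

For $\kappa=1,0,-1$ respectively, put
$$\operatorname{sn}t=\sin t,\ t,\ \sinh t,\qquad T(t)=\tan\tfrac t2,\ \tfrac t2,\ \tanh\tfrac t2,\qquad v(t)=\int_0^t\operatorname{sn}^{n-1}s\,ds .$$
Then $(\log T)'=1/\operatorname{sn}$. In the simply connected space form $M_\kappa^n$, a geodesic ball of radius $t$ has volume $\sigma v(t)$ and boundary area $\sigma\operatorname{sn}^{n-1}t$.

Call $g$ *$\kappa$-admissible* if $\operatorname{Scal}_g\le n(n-1)\kappa$ and $\operatorname{Vol}_g(B)<\operatorname{Vol}(M^n_\kappa)$. Its *volume radius* $\theta$ is defined by $\operatorname{Vol}_g(B)=\sigma v(\theta)$. We also write
$$V(r)=\operatorname{Vol}_g(B_r)=\sigma v(\theta(r)),\qquad A(r)=\operatorname{Area}_g(\partial B_r).$$

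The model metrics are
$$\hat g_\tau=\frac{4\tau^2|dx|^2}{(1+\kappa\tau^2|x|^2)^2},\qquad \tau>0\quad(\tau<1\text{ if }\kappa=-1).$$
The ball $(B_r,\hat g_\tau)$ is a geodesic ball of radius $T^{-1}(\tau r)$ in $M_\kappa^n$. Call $g$ *round* if it is the pullback of some $\hat g_\tau$ by a Möbius automorphism of $B$.

### Results

**Theorem 1 (isoperimetric inequality).** If $g$ is $\kappa$-admissible and smooth on $\overline B$, then
$$\operatorname{Area}_g(\partial B)\ge\sigma\operatorname{sn}^{n-1}\theta .$$
Equality holds if and only if $g$ is round.

**Theorem 2 (Schwarz–Pick lemma).** Let $g$ be $\kappa$-admissible on $B$, and let $\tau=T(\theta)$.

(a) The function $T(\theta(r))/r$ is nondecreasing. Its derivative at $r$ is positive unless $g$ is a model metric on $B_r$.

(b) We have $g\le\tau^2g_H$. Equality holds at some point if and only if $g$ is round.

(c) If a measurable set $E\subset B$ has the same hyperbolic volume as $B_r$, then $\operatorname{Vol}_g(E)\le\operatorname{Vol}_{\hat g_\tau}(B_r)$.

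For $\kappa=1$ and $n\ge3$, part (b) is the $\varepsilon$-regularity theorem for the Yamabe equation with the best constant at every energy below $|S^n|$. It says that, for smooth $u>0$,
$$-\Delta u\le\tfrac{n(n-2)}4u^{\frac{n+2}{n-2}},\quad \int_Bu^{\frac{2n}{n-2}}=\sigma v(\theta)<|S^n|\quad\Longrightarrow\quad u(x)\le\Big(\frac{2\tan(\theta/2)}{1-|x|^2}\Big)^{\frac{n-2}2}.$$

**Theorem 3 (Faber–Krahn inequality).** Let $g$ be $\kappa$-admissible and smooth on $\overline B$. The first Dirichlet eigenvalue of $-\Delta_g$ on $B$ is at least that of a geodesic ball of the same volume in $M^n_\kappa$. Equality holds if and only if $g$ is round.

The first part of the next theorem is a positive-curvature form of Ahlfors' lemma [1].

**Theorem 4 (comparison and the Dirichlet problem).**

(a) Let $g,\tilde g$ be conformal metrics on $\overline B$ with $\operatorname{Scal}_g\le n(n-1)\le\operatorname{Scal}_{\tilde g}$ and $\operatorname{Vol}_g(B)\le|S^n|/2$. If $g\le\tilde g$ on $\partial B$, then $g\le\tilde g$ on $B$.

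(b) Let $n\ge3$. Every smooth metric $\varrho_0^2g_{S^{n-1}}$ of area at most $\sigma$ is the boundary metric of exactly one conformal metric on $\overline B$ with scalar curvature $n(n-1)$ and volume at most $|S^n|/2$.

The constants $|S^n|/2$ in (a) and $\sigma$ in (b) cannot be increased.

**Theorem 5 (spherical Pólya–Szegő theorem).** Let $\kappa=1$, and let $g$ be a conformal metric on $B$ with $\operatorname{Scal}_g\le n(n-1)$.

(a) If $V(r)\le|S^n|/2$, then $rA'(r)/A(r)\ge(n-1)\cos\theta(r)$.

(b) Let $\hat A,\hat V$ be the functions $A,V$ of the hemisphere $\hat g_1$. If $\operatorname{Vol}_g(B)\le|S^n|/2$, then $A/\hat A$ and $V/\hat V$ are strictly increasing on $(0,1)$ unless $g=\hat g_1$.

The volume threshold in (b) is optimal, since both ratios decrease for $\hat g_\tau$ with $\tau>1$.

**Corollary 6.** Let $f$ be a nonconstant meromorphic function on $\mathbb D$, and put $f^\sharp=|f'|/(1+|f|^2)$. If $\iint_{\mathbb D}(f^\sharp)^2\le\pi/2$, then the spherical length ratio
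$$\mathcal L_s(r)=\frac{1+r^2}{2\pi}\int_0^{2\pi}f^\sharp(re^{it})\,dt$$
is strictly increasing unless $f$ is a rotation of the sphere.

Every spherically convex function satisfies this hypothesis [16, Theorem 1.1]. So Corollary 6 answers the question of Kourou and Roth.

### What is new

For $n=2$, Theorems 1–4 belong to the classical theory cited above. For $\kappa=0$, Theorem 1 is the theorem of Hang, Wang and Yan, and Theorem 2(a),(b) follow from subharmonicity. To my knowledge the following are new:

- Theorems 1 and 2 for $n\ge3$ and $\kappa=\pm1$;
- Theorems 3 and 4 for $n\ge3$ (solvability of the Dirichlet problem for sufficiently small data is classical, see [6]);
- the statements about $A$ in Theorem 5 for every $n\ge2$, and Corollary 6.

The ball cannot be replaced by a general domain. For $n\ge9$, every smooth bounded domain with a non-umbilic boundary point carries a scalar-flat conformal metric violating the Euclidean isoperimetric inequality [8, 15]. Small multiples of that metric violate the spherical inequality.

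### Method

The usual analytic proof of Bol's inequality applies the flat isoperimetric inequality on arbitrary level sets. By the last remark, this step is unavailable in higher dimensions. We instead write $g=\mu^2g_H$ and symmetrize $\mu$ in hyperbolic space. This is Talenti's method [23], used in the spirit of Nicola–Tilli [20] and Kulikov [17]; see also [18].

Symmetrization preserves both the volume and the boundary area of $g$, but it need not preserve the curvature bound. What remains is a system of differential equations with a nonnegative defect term. The main step, Proposition 8, is a comparison theorem for that system.

## 2. Hyperbolic symmetrization

We use the conformal transformation law in the following form. If $\operatorname{Scal}_{g_0}=n(n-1)\kappa_0$ and $g=w^2g_0$, then $\operatorname{Scal}_g\le n(n-1)\kappa$ is equivalent to
$$\Delta_{g_0}\log w+a|\nabla\log w|^2_{g_0}\ge\tfrac n2(\kappa_0-\kappa w^2).\tag{1}$$

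We also use standard facts about hyperbolic space; see [2]. Geodesic balls minimize perimeter for given volume. Symmetric decreasing rearrangement does not increase Lipschitz constants or Dirichlet integrals, and does not decrease the integral of a product of two nonnegative functions.

In Sections 2 and 3, $g$ is $\kappa$-admissible and smooth on $\overline B$. A dot denotes $r\,d/dr$. Put
$$\beta=\frac{2r}{1-r^2},\qquad c=\frac{1+r^2}{1-r^2},\qquad\text{so that}\qquad\dot\beta=\beta c,\quad\dot c=\beta^2=c^2-1 .$$
The ball $B_r$ has hyperbolic perimeter $\sigma\beta^{n-1}$, and $r\frac{d}{dr}\operatorname{Vol}_H(B_r)=\sigma\beta^n$.

Write $g=\mu^2g_H$, so $\mu=\varrho\,(1-|x|^2)/2$. This function is Lipschitz for $g_H$ and tends to $0$ at $\partial B$. Let $m(|x|)$ be its symmetric decreasing rearrangement with respect to hyperbolic volume. Then $m$ is positive, nonincreasing and locally Lipschitz on $[0,1)$.

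Define $y$, $\vartheta$, $S$ and $C$ by
$$y=m\beta,\qquad v(\vartheta(r))=\int_0^ry(s)^n\frac{ds}s,\qquad S=\operatorname{sn}\vartheta,\qquad C=\operatorname{sn}'\vartheta .$$
For the metric $m^2g_H$, the ball $B_r$ has boundary area $\sigma y^{n-1}$ and volume radius $\vartheta$. We have
$$\dot\vartheta=y^nS^{1-n},\qquad C^2+\kappa S^2=1,\qquad\vartheta(1^-)=\theta.\tag{2}$$
Finally, set
$$F(r)=\frac n2\int_0^rm^a(1+\kappa m^2)\beta^n\,\frac{ds}s,\qquad p=\frac F{m^a\beta^{n-2}},\qquad h=c-p,\qquad\delta=p+\frac{\dot m}m .$$
The function $\delta$ is defined almost everywhere. All the others are locally Lipschitz on $(0,1)$. As $r\to0$ we have $y=O(r)$, $\vartheta=O(r)$ and $p=O(r^2)$, so $h\to1$.

**Lemma 7.** Almost everywhere,
$$0\le\delta\le p,\qquad\dot y=(h+\delta)y,\qquad\dot h=a(1-h^2)-\tfrac n2\kappa y^2+ap\delta.\tag{3}$$
Moreover, $\sigma y(r)^{n-1}\to\operatorname{Area}_g(\partial B)$ as $r\to1$.

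*Proof.* Gradients and integrals in this proof are hyperbolic. By (1),
$$-\operatorname{div}(\mu^{a-1}\nabla\mu)\le\tfrac n2\mu^a(1+\kappa\mu^2).\tag{4}$$
At a maximum point of $\mu$ the left side is nonnegative. Hence $1+\kappa\mu^2\ge0$ everywhere, and $p\ge0$.

Clearly $\delta\le p$, and $\delta=p\ge0$ where $\dot m=0$. A locally Lipschitz function has zero derivative almost everywhere on the preimage of a null set. So by Sard's theorem it suffices to prove $\delta(r)\ge0$ when $t=m(r)$ is a regular value of $\mu$.

Near such an $r$ we have $\operatorname{Vol}_H\{\mu>m(r)\}=\operatorname{Vol}_H(B_r)$. Differentiating this identity, and integrating (4) over $\{\mu>t\}$, gives
$$-\dot m\int_{\mu=t}\frac1{|\nabla\mu|}=\sigma\beta^n,\qquad m^{a-1}\int_{\mu=t}|\nabla\mu|\le\sigma F.$$
The isoperimetric and Cauchy–Schwarz inequalities now give
$$(\sigma\beta^{n-1})^2\le\operatorname{Area}_H\{\mu=t\}^2\le\int_{\mu=t}|\nabla\mu|\int_{\mu=t}\frac1{|\nabla\mu|}\le\frac{\sigma^2m^{1-a}F\beta^n}{-\dot m}.\tag{5}$$
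Thus $-\dot m/m\le p$, that is, $\delta\ge0$.

Next, $\dot y/y=c+\dot m/m=h+\delta$. Also
$$\dot p=(a+1)(\beta^2+\kappa y^2)+ap(p-\delta)-2apc .$$
Subtracting this from $\dot c=\beta^2$ and using $\beta^2=c^2-1$ gives the formula for $\dot h$.

It remains to find the limit. Every small $t>0$ is a regular value, and
$$\{\mu>t\}=\{s\xi:\ \xi\in S^{n-1},\ 0\le s<s_t(\xi)\},\qquad 1-s_t(\xi)\sim t/\varrho(\xi),$$
uniformly in $\xi$ as $t\to0$. Since $\operatorname{Vol}_H(B_s)\sim\frac\sigma{n-1}(1-s)^{1-n}$ as $s\to1$, polar coordinates give
$$\operatorname{Vol}_H\{\mu>t\}\sim\frac{t^{1-n}}{n-1}\operatorname{Area}_g(\partial B).$$
Put $t=m(r)$ and use $\beta\sim(1-r)^{-1}$. ∎

## 3. The isoperimetric inequality

**Proposition 8.** We have $y\ge S$ on $(0,1)$. If $y(1^-)=S(1^-)$, then $y\equiv S$ and $\delta=0$ almost everywhere.

*Proof for $\kappa\ge0$.* Put $\eta=y/S$. By (2), $\dot C=-\kappa S^2\eta^n$. Together with (3) this gives
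$$\dot h-\dot C+a(h+C)(h-C)=\kappa S^2\Big[\eta^n-1-\tfrac n2(\eta^2-1)\Big]+ap\delta .$$
The bracket is nonnegative by Bernoulli's inequality. Hence $I\cdot(h-C)$ is nondecreasing, where
$$I(r)=\exp\int_{1/2}^ra(h+C)\frac{ds}s .$$
Since $h,C\to1$ as $r\to0$, the factor $I$ is bounded near $0$, and $I\cdot(h-C)\to0$. Therefore $h\ge C$. By (2) and (3),
$$r\frac d{dr}(y^n-S^n)=ny^n(h+\delta-C)\ge ny^n\delta\ge0 .$$
Since $y^n-S^n\to0$ as $r\to0$, both assertions follow.

*Proof for $\kappa=-1$.* The bracket above now enters with the wrong sign, and we use the bound $\delta\le p$ as well. Put
$$k=\sqrt{1+y^2},\qquad D=v(\operatorname{arsinh}y)-v(\vartheta),\qquad H=D+y^{n-2}(h-k).$$
Then $D$ has the sign of $y-S$, and $D,H\to0$ as $r\to0$. By (3),
$$\dot D=\frac{y^n}k(h+\delta-k),\qquad\dot k=\frac{y^2}k(h+\delta),\qquad\dot h=a(k^2-h^2)+y^2+ap\delta .$$
Consequently
$$\begin{aligned}\dot H&=ay^{n-2}\big[2(h+\delta)(h-k)+k^2-h^2+p\delta\big]\\&=ay^{n-2}\big[(h+\delta-k)^2+\delta(p-\delta)\big]\ge0 .\end{aligned}$$
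So $H\ge0$, and
$$\dot D+\frac{y^2}kD=\frac{y^2}kH+\frac{y^n}k\delta\ge\frac{y^n}k\delta\ge0 .$$
The integrating factor $J(r)=\exp\int_0^r(y^2/k)\,ds/s$ is bounded on $(0,1)$, because $y$ is bounded and $y=O(r)$. Thus $JD$ is nondecreasing and starts at $0$, which gives $D\ge0$. If $D(1^-)=0$, then $D\equiv0$ and $\delta=0$ almost everywhere. ∎

**Proof of Theorem 1.** Let $r\to1$ in $y\ge S$ and use Lemma 7. This proves the inequality. Round metrics give equality.

Conversely, suppose equality holds. Then $y=S$, and $\delta=0$ almost everywhere. By (2), $\dot\vartheta=\operatorname{sn}\vartheta$, so $T(\vartheta)=\tau r$ with $\tau=T(\theta)$. Hence
$$m(r)=\frac S\beta=\frac{\tau(1-r^2)}{1+\kappa\tau^2r^2}.$$
Thus $m^2g_H=\hat g_\tau$, and $m'<0$ on $(0,1)$.

Define $d:B\to[0,\infty)$ by $\mu=m(\tanh(d/2))$. It is continuous, and smooth where it is positive. The set $\{d<t\}$ has the volume of a hyperbolic ball of radius $t$.

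Equality holds throughout (5) on almost every level. On such a level $|\nabla\mu|$ is constant and equals $-\dot m/\beta$, which means $|\nabla d|=1$. If the open set $\{d>0,\ |\nabla d|>1\}$ were nonempty, its image under $d$ would contain an interval. So it is empty, and $d$ is 1-Lipschitz for $g_H$.

Choose $x_0$ with $d(x_0)=0$. Then $d\le\operatorname{dist}_H(x_0,\cdot)$. The sublevel sets of these two continuous functions have equal finite volumes, so the functions coincide. Hence $g$ is round. ∎

## 4. The Schwarz–Pick lemma

**Proof of Theorem 2.** (a) Apply Hölder's inequality, and then Theorem 1 to the density $r\varrho(rx)$:
$$rV'(r)=r^n\int_{S^{n-1}}\varrho(r\xi)^n\,d\xi\ \ge\ \sigma\big(A(r)/\sigma\big)^{\frac n{n-1}}\ \ge\ \sigma\operatorname{sn}^n\theta(r).\tag{6}$$
This says $r\theta'(r)\ge\operatorname{sn}\theta(r)$, which is the asserted monotonicity.

Suppose equality holds at $r$. Then the rescaled metric is round and has constant density on $\partial B$. The conformal factor of a Möbius automorphism on $\partial B$ has the form $(1-|x_0|^2)/|\xi-x_0|^2$, which is constant only if $x_0=0$. So $g$ is a model metric on $B_r$.

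(b) The statement is Möbius invariant, so it suffices to consider the origin. The function in (a) tends to $\varrho(0)/2$ as $r\to0$ and to $\tau$ as $r\to1$. Hence $\varrho(0)\le2\tau$. By (a), equality holds exactly when $g=\hat g_\tau$.

(c) First let $g$ be smooth on $\overline B$. Proposition 8 and (2) give $\dot\vartheta\ge\operatorname{sn}\vartheta$, so $T(\vartheta(r))\le\tau r$. Therefore
$$\operatorname{Vol}_g(E)=\int_E\mu^n\,dV_H\le\int_{B_r}m^n\,dV_H=\sigma v(\vartheta(r))\le\operatorname{Vol}_{\hat g_\tau}(B_r).$$
In general, apply this to the densities $t\varrho(tx)$, whose volume radii are at most $\theta$. Then let $t\uparrow1$ and use Fatou's lemma. ∎

## 5. The Faber–Krahn inequality

Let $g$ be $\kappa$-admissible and smooth on $\overline B$. Let $\lambda$ be the first Dirichlet eigenvalue of the geodesic ball of radius $\theta$ in $M_\kappa^n$, and put
$$\Lambda=\lambda+a(a+1)\kappa .$$
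Then $\Lambda>0$. For $\kappa=-1$ this follows from $\lambda>(n-1)^2/4$.

**Proposition 9.** If $w\ge0$ is Lipschitz on $\overline B$ and vanishes on $\partial B$, then
$$\mathcal Q(w):=\int_B\big(|\nabla w|^2-\Lambda\varrho^2w^2\big)\,dx\ge0 .$$
If $w>0$ in $B$ and $\mathcal Q(w)=0$, then $g$ is round.

*Proof. Step 1: the model ball.* In this step $S=\operatorname{sn}t$ and $C=\operatorname{sn}'t$, with $0<t<\theta$. Let $\varphi(t)>0$ be the radial first eigenfunction. Then $\varphi''+(n-1)(C/S)\varphi'+\lambda\varphi=0$ and $\varphi'<0$. Put
$$Y=aC+S\varphi'/\varphi,\qquad N=Y^2-a^2+\tfrac{n-2}n\Lambda S^2 .$$
The equation for $\varphi$ gives
$$SY'=a^2-Y^2-\Lambda S^2=-N-\tfrac2n\Lambda S^2.\tag{7}$$
It follows that
$$SN'+2YN=\tfrac4n\Lambda S^2(aC-Y)>0 .$$
So $S^{2a}\varphi^2N$ is strictly increasing. It tends to $0$ as $t\to0$, and therefore $N>0$.

*Step 2: transplantation by volume.* Evaluate $Y$ and $N$ at $t=\vartheta(r)$. Put $\eta=y/S$, so $\eta\ge1$ by Proposition 8. By (2), $\dot Y=\eta^nSY'$. Using (7) and Bernoulli's inequality, we obtain
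$$\begin{aligned}a^2-\Lambda y^2-\dot Y-Y^2&=(\eta^n-1)N+\Lambda S^2\Big[\tfrac2n(\eta^n-1)-(\eta^2-1)\Big]\\&\ge(\eta^n-1)N .\end{aligned}\tag{8}$$

*Step 3: symmetrization.* Suppose first that $w$ has compact support in $B$. Put $\psi=((1-|x|^2)/2)^aw$. Conformal covariance of the conformal Laplacian gives
$$\mathcal Q(w)=\int_B\big(|\nabla\psi|_H^2-a(a+1)\psi^2-\Lambda\mu^2\psi^2\big)\,dV_H .$$
Replacing $\psi$ by its rearrangement $\psi^*$ and $\mu$ by $m$ does not increase the right side.

Put $\chi=\beta^a\psi^*$, so that $\beta^a\dot\psi^*=\dot\chi-ac\chi$. We integrate by parts, apply (8), and integrate by parts again:
$$\begin{aligned}\mathcal Q(w)&\ge\sigma\int_0^1\big[\dot\chi^2+(a^2-\Lambda y^2)\chi^2\big]\frac{dr}r\\&\ge\sigma\int_0^1\big[(\dot\chi-Y\chi)^2+(\eta^n-1)N\chi^2\big]\frac{dr}r .\end{aligned}$$
The boundary terms are $ac\chi^2$ and $Y\chi^2$. They vanish near $r=1$. They tend to $0$ at $r=0$, because $\chi\to0$ if $a>0$, while $Y\to0$ if $a=0$.

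For general $w$, apply this to $w_j=(w-1/j)_+$. We have $\mathcal Q(w_j)\to\mathcal Q(w)$, and the corresponding functions $\chi_j$ increase to a limit $\chi$. Hence
$$\mathcal Q(w)\ge\sigma\int_0^1(\eta^n-1)N\chi^2\,\frac{dr}r\ge0 .$$
If $w>0$ in $B$, then $\chi>0$ on $(0,1)$. In that case $\mathcal Q(w)=0$ forces $\eta\equiv1$. So equality holds in Theorem 1, and $g$ is round. ∎

**Proof of Theorem 3.** Let $\phi>0$ be a first Dirichlet eigenfunction of $g$, with eigenvalue $\lambda_1$. Put $w=\varrho^a\phi$. Then
$$\int_B|\nabla w|^2dx=\int_B\Big(|\nabla\phi|_g^2+\tfrac{n-2}{4(n-1)}\operatorname{Scal}_g\phi^2\Big)dV_g\le\big(\lambda_1+a(a+1)\kappa\big)\int_B\varrho^2w^2dx .$$
Proposition 9 gives $\lambda_1\ge\lambda$, with equality only if $g$ is round. Round metrics are isometric to the comparison ball, so they give equality. ∎

## 6. Comparison and the Dirichlet problem

From now on $\kappa=1$.

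**Proof of Theorem 4(a).** Put $u=\varrho^a/a$ if $n\ge3$, and $u=\log\varrho$ if $n=2$. Define $\tilde u$ in the same way. Let $G(u)=(a+1)\varrho^{a+2}$, regarded as a function of $u$. By (1),
$$-\Delta u\le G(u),\qquad-\Delta\tilde u\ge G(\tilde u).$$
The derivative $G'(u)=(a+1)(a+2)\varrho^2$ is strictly increasing in $u$.

The function $w=(u-\tilde u)_+$ vanishes on $\partial B$. If $w\not\equiv0$, then
$$\int_B|\nabla w|^2\le\int_B\big(G(u)-G(\tilde u)\big)w<(a+1)(a+2)\int_B\varrho^2w^2 .$$
Since $\theta\le\pi/2$, we have $\lambda\ge n$, and so $\Lambda\ge(a+1)(a+2)$. This contradicts Proposition 9.

For sharpness, take $g=\hat g_\tau$ and $\tilde g=\hat g_{1/\tau}$ with $\tau>1$. They agree on $\partial B$, and $g>\tilde g$ in $B$. ∎

**Proof of Theorem 4(b).** Uniqueness follows from (a). Put $s=\frac{n+2}{n-2}$. Let $u_0$ be the harmonic extension of $\varrho_0^a$, and define
$$-\Delta u_{j+1}=a(a+1)u_j^s\ \text{ in }B,\qquad u_{j+1}=\varrho_0^a\ \text{ on }\partial B .$$
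By the maximum principle, $0<u_0\le u_1\le\cdots$.

Suppose first that the boundary area is less than $\sigma$. Follow the path $tu_0$, $0<t\le1$, and then the line segments from $u_j$ to $u_{j+1}$ for $j=0,1,\dots$. Every function $u$ on this path satisfies $-\Delta u\le a(a+1)u^s$. So the metric $u^{2/a}|dx|^2$ has scalar curvature at most $n(n-1)$, and its boundary area is less than $\sigma$.

By Theorem 1, the volume never equals $|S^n|/2$ along the path. It is continuous and starts near $0$. Therefore
$$\int_Bu_j^{s+1}\le|S^n|/2\qquad\text{for all }j .$$
Each $u_j$ depends continuously on the boundary data. By scaling the data, the same bound holds when the area equals $\sigma$.

Moreover,
$$\int_B|\nabla(u_{j+1}-u_0)|^2\le a(a+1)\int_Bu_{j+1}^{s+1}.$$
So $u_j$ increases to a weak solution $u\in u_0+H_0^1(B)$ of $-\Delta u=a(a+1)u^s$, with $\int_Bu^{s+1}\le|S^n|/2$. By the Brezis–Kato lemma and elliptic regularity [21, Appendix B], $u$ is smooth on $\overline B$.

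For sharpness, let $\varrho_0>1$ be constant. Any solution is radial by the Gidas–Ni–Nirenberg theorem [12]. By uniqueness for the radial initial value problem, its metric is some $\hat g_\tau$. But $\hat g_\tau$ has boundary density $2\tau/(1+\tau^2)\le1$. So no solution exists, whatever its volume. ∎

## 7. Monotonicity of boundary area

Angle brackets denote averages. We will use the inequality
$$n\,v(t)\cos t<\sin^nt\qquad(0<t\le\pi/2),\tag{9}$$
which follows from $\sin^nt=n\int_0^t\sin^{n-1}s\cos s\,ds$. It shows that on $(0,\pi/2]$ the function $v/v'$ is increasing and $\sin^n/v$ is strictly decreasing.

**Lemma 10.** Let $\Omega$ be $S^n$ or a closed spherical cap of radius at most $\pi/2$. If $w>0$ is Lipschitz on $\Omega$ and $\langle w^n\rangle=1$, then
$$\langle w^{n+1}\rangle\le\langle w^{n-3}|\nabla w|^2+w^{n-1}\rangle.\tag{10}$$

*Proof.* For $\Omega=S^n$ this is the sharp Gagliardo–Nirenberg inequality of Wang and Zhang [24, Theorem 3.2], [25, Theorem 1.1]. For completeness we give a version of their dimension-lifting proof, an idea that goes back to Bakry.

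On the hyperbolic plane $\mathbb H^2$, put $t=\cosh\operatorname{dist}(o,\cdot)-1$ for a fixed point $o$. Then $|\nabla t|^2=t^2+2t$, and the radial area element is $2\pi\,dt$. The metric $(1+t)^{-2}(g_{S^n}+g_{\mathbb H^2})$ is that of the unit sphere $S^{n+2}$ minus a circle. So by the sharp Sobolev inequality, the function $(1+t)^{-n/2}$ minimizes
$$\int\big(|\nabla U|^2+a(a+1)U^2\big)\Big/\Big(\int |U|^{\frac{2(n+2)}n}\Big)^{\frac n{n+2}}$$
over nonzero $U\in H^1(S^n\times\mathbb H^2)$.

Let $b$ be the right side of (10), and take $U=(w^{-1}+bt)^{-n/2}$. Integration in $t$ gives
$$\int\big(|\nabla U|^2+a(a+1)U^2\big)=\frac{2\pi|S^n|}{n+1}\Big(\frac{n^2}{4b}\langle w^{n-3}|\nabla w|^2+w^{n-1}\rangle+\frac n2\langle w^n\rangle\Big),$$
$$\int U^{\frac{2(n+2)}n}=\frac{2\pi|S^n|}{n+1}\cdot\frac{\langle w^{n+1}\rangle}b .$$
The first integral has the same value as for $w\equiv1$, which gives the minimizer. Hence $\langle w^{n+1}\rangle\le b$.

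Now let $\Omega$ be a cap of radius $\alpha\le\pi/2$. In geodesic polar coordinates, define a map $\Phi$ from the hemisphere onto $\Omega$ by
$$\Phi(t,\xi)=(\zeta(t),\xi),\qquad\frac{v(\zeta(t))}{v(\alpha)}=\frac{v(t)}{v(\pi/2)} .$$
It preserves normalized volume. Since $\zeta\le t\le\pi/2$, we have
$$\sin\zeta\le\sin t,\qquad\zeta'=\frac{(v/v')(\zeta)}{(v/v')(t)}\le1 .$$
So $\Phi$ is 1-Lipschitz. Extend $w\circ\Phi$ to $S^n$ by reflection in the equator and apply the first case. Since $|\nabla(w\circ\Phi)|\le|\nabla w|\circ\Phi$, we obtain (10). ∎

**Proof of Theorem 5.** (a) Fix $r$, and let $g_0=\hat g_\tau$ with $\tau r=\tan(\theta(r)/2)$. Then $(B_r,g_0)$ is a cap of radius $\theta(r)\le\pi/2$. Writing $g=w^2g_0$, we have $\langle w^n\rangle=1$ on this cap. By (1), and since $n-1-a=n/2$,
$$\operatorname{div}_{g_0}(w^{n-1}\nabla\log w)\ge\tfrac n2\big(w^{n-3}|\nabla w|^2+w^{n-1}-w^{n+1}\big).$$
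By Lemma 10, the right side has nonnegative integral over $B_r$. Hence $\int_{\partial B_r}\partial_\nu(w^{n-1})\ge0$.

Put $A_0(t)=\operatorname{Area}_{g_0}(\partial B_t)$. The quotient $A(t)/A_0(t)$ is the average of $w^{n-1}$ over $\partial B_t$, so its derivative at $t=r$ is nonnegative. Since $rA_0'(r)/A_0(r)=(n-1)\cos\theta(r)$, this proves (a).

(b) Put $\hat\theta(r)=2\arctan r$. Theorem 2(a) gives $\theta(r)\le\hat\theta(r)$. If equality holds at some $r_0$, then $T(\theta(r))/r\equiv1$ on $[r_0,1)$, and so $g=\hat g_1$. Otherwise (a), (6) and (9) give, for every $r$,
$$\frac{rA'}A\ge(n-1)\cos\theta(r)>(n-1)\cos\hat\theta(r)=\frac{r\hat A'}{\hat A},$$
$$\frac{rV'}V\ge\frac{\sin^n\theta(r)}{v(\theta(r))}>\frac{\sin^n\hat\theta(r)}{v(\hat\theta(r))}=\frac{r\hat V'}{\hat V}.\qquad∎$$

**Proof of Corollary 6.** The density $\varrho=2f^\sharp$ has Gauss curvature $1$ away from its zeros and total area at most $2\pi$. Also $\mathcal L_s=A/\hat A$. Only the zeros need attention.

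Write $f=P/Q$, with $P,Q$ holomorphic and without common zeros. Put $W=P'Q-PQ'$ and
$$\varrho_\varepsilon=\frac{2(|W|^2+\varepsilon)^{1/2}}{|P|^2+|Q|^2}.$$
Since $\log(|W|^2+\varepsilon)$ is subharmonic, we have $-\Delta\log\varrho_\varepsilon\le\varrho^2\le\varrho_\varepsilon^2$. So $\varrho_\varepsilon$ defines a smooth metric of Gauss curvature at most $1$. On any fixed $B_r$ with $r<1$, its area is below $2\pi$ for small $\varepsilon$.

Let $\varepsilon\to0$. Then (6) holds for $\varrho$, so $\tan(\theta(r)/2)/r$ is nondecreasing and at most $1$. Also $rA'/A\ge\cos\theta(r)$ whenever $W$ has no zero on $|z|=r$. This excludes only a discrete set of radii.

If $\theta(r)<\hat\theta(r)$ for all $r$, the continuous function $A/\hat A$ is therefore strictly increasing. Otherwise $\theta=\hat\theta$ on some interval $[r_0,1)$. Equality in (6) then makes $\varrho$ radial on that annulus, and equal to $2/(1+|z|^2)$. Since $\varrho^2$ is real analytic, this identity holds throughout $\mathbb D$. Thus $f$ is an orientation-preserving local isometry of the sphere, hence a rotation. ∎
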